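\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\scri}{\mathscr I}
\newcommand{\cone}{\mathscr C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{Finite covariant charges on light cones\\ for fields on (A)dS backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct local, covariant, trace-free energy-momentum tensors whose Killing charges on light cones converge without renormalisation. The construction applies to Einstein backgrounds with $\Lambda\ne0$ in all dimensions $n+1\ge4$, and to nonlinear matter. For a scalar field on de Sitter or anti-de Sitter spacetime it works for all masses outside an explicit discrete set. On de Sitter spacetime we prove that no local covariant current has finite charges at the excluded masses. At the other masses, with one borderline value left aside, the charges are unique up to a single corner term, which vanishes for trace-free tensors. This decides which of the energies found by Chru\'sciel and Smo\l ka for the conformally coupled field are covariant. For the Maxwell field on de Sitter spacetime, finite covariant charges exist if and only if the spacetime dimension is even.
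\end{abstract}

\tableofcontents

\section{Introduction and summary}

The energy of a radiating field is naturally assigned to light cones. As the tip of the cone moves to the future, the change of the charge measures what has crossed the conformal boundary $\scri$. When $\Lambda\neq0$ the defining integrals need not converge~\cite{CHMS}. Chru\'sciel and Smo\l ka~\cite{CS} examined all Killing charges on light cones in four-dimensional (anti-)de Sitter spacetime for two theories. The charges of the Maxwell field converge, while those of the conformally coupled scalar field in general do not. For the latter they obtained several inequivalent finite energies, and left their physical significance open.

There are two established ways of handling such divergences. The first introduces a cut-off and adds counterterms on it. This is holographic renormalisation~\cite{dHSS,FKM}, which has versions for symplectic currents and for open systems~\cite{FHR,CDFH,PST}; compare~\cite{ABK,KL} for fluxes in de Sitter spacetime. The counterterms refer to a foliation near infinity, and their finite part has to be chosen. The second way changes the energy-momentum tensor in the bulk, by the term of Callan, Coleman and Jackiw~\cite{CCJ}. It was used in~\cite{BF,MT} for slowly decaying fields in anti-de Sitter spacetime; see~\cite{Slow} for a recent treatment. That term has one free coefficient, which is used up by the leading divergence. In the notation below this restricts it to $\nu<1$.

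In this work we determine when the second way can succeed if all local covariant terms are allowed, and how much freedom is then left. Our main tool is a polynomial in the Lichnerowicz operator. The idea of producing a convergent integrand with a polynomial in a Laplacian is due to Case, Khaitan, Lin, Tyrrell and Yuan~\cite{CKLTY}, who applied it to scalar curvature integrals. Higher-derivative improvements of currents in (A)dS have been studied for other purposes in~\cite{BEPS,ST,HSY}.

\subsection{The improved tensor}

Spacetime has dimension $n+1\ge 4$, and units are chosen so that $\mathrm{Ric}(g)=n\kappa g$, where $\kappa=\pm1$ is the sign of $\Lambda$. To treat both signs together we set
\[
G:=-\kappa g\,,\qquad \mathrm{Ric}(G)=-nG\,.
\]
Unless indicated otherwise, $\Box$, traces, curvature and the raising of indices refer to $G$. For a symmetric tensor $k$ and a function $f$ let
\begin{equation}\label{LK}
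(Lk)_{\mu\nu}:=\Box k_{\mu\nu}+2R_{\mu\rho\nu\sigma}k^{\rho\sigma}\,,\qquad
Kf:=\nabla\nabla f-G\,\Box f+nGf\,.
\end{equation}
A symmetric divergence-free tensor $T$ and a Killing vector $X$ define a current and a charge,
\begin{equation}\label{charge}
J^\mu=-g^{\mu\rho}T_{\rho\nu}X^\nu\,,\qquad Q[X,\Sigma]=\int_\Sigma J^\mu dS_\mu\,,
\end{equation}
where $dS_\mu$ is future-oriented and includes $\sqrt{|\det g|}$. For the usual energy-momentum tensors these are the Noether charges of~\cite{CS}, and we call them canonical.

We improve $T$ in two steps. The tensor
\begin{equation}\label{flat}
T^\flat:=T+\frac1{n-1}\Big(LT+\frac1nK(\tr T)\Big)
\end{equation}
is always trace-free and divergence-free. A polynomial in $L$, applied to $T^\flat$, then removes the divergent terms one after another. Theorem~\ref{Tgen} shows that this gives convergent charges for any matter model, on any Einstein background with a smooth conformal completion, unless one of two resonant exponents occurs.

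\subsection{Scalar fields}

Consider $(\Box_g-m^2)\phi=0$, with $m^2\in\mathbb R$, on de Sitter or anti-de Sitter spacetime. Near any point of $\scri$ there is a Poincar\'e chart, in which $G=x^{-2}(dx^2+h_{ij}dy^idy^j)$ with constant $h$. Set
\[
\nu=\sqrt{n^2/4-\kappa m^2}\,,\qquad \Delta_\pm=n/2\pm\nu\,.
\]
For $\nu\notin\Z$ the asymptotic expansion of the field is
\begin{equation}\label{ab}
\phi\sim x^{\Delta_-}(a+x^2a_1+\dots)+x^{\Delta_+}(b+x^2b_1+\dots)\,.
\end{equation}
Logarithms appear for $\nu\in\Z$. In de Sitter spacetime all smooth solutions have such expansions~\cite{Vasy}. In anti-de Sitter spacetime we consider those that do, and impose no boundary condition. We write $Y$ for the restriction of $X$ to $\scri$. In de Sitter spacetime $B$ denotes the ball in $\scri^+$ enclosed by a future light cone $\cone$.

A \emph{covariant current} is a finite sum, with constant coefficients, of contractions of one factor $X$ or $\nabla X$ with two factors $\nabla^j\phi$, $\nabla^l\phi$, leaving one free index. On de Sitter spacetime we call it
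\begin{itemize}
\item \emph{admissible} if, for all solutions and all $X$, it is divergence-free and has the canonical charge on compact Cauchy surfaces;
\item \emph{finite} if, for all solutions, all $X$ and all future light cones, its integral over the part $r\le R$ of the cone has a limit as $R\to\infty$. Here $r$ is the affine parameter normalised by any unit timelike vector at the tip.
\end{itemize}
We call $m^2$ \emph{exceptional} if
\[
\nu\in\{1,2,3,\dots\}\qquad\text{or}\qquad\Delta_-\in\{-1,-2,-3,\dots\}\,.
\]

\begin{theorem}\label{Tscalar}
\begin{enumerate}
\item[(a)] Let $m^2$ be non-exceptional. On de Sitter and anti-de Sitter spacetime the tensor
\begin{equation}\label{That}
\hat T=\prod_{1\le j<\re\nu}\Big(1+\frac{L}{4(\nu-j)(\Delta_-+j)}\Big)T^\flat
\end{equation}
is symmetric, trace-free and divergence-free. Its currents differ from the canonical ones by divergences of local superpotentials, and all its charges $\hat Q$ on light cones converge absolutely. For $\nu\ne0$ the change of $\hat Q$ from one cone to a later one is the integral of $\kappa\,t(Y)$ over the part of $\scri$ between them, where
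\begin{equation}\label{t}
t=\frac{2\nu}{n}\big(\Delta_+\,b\,da-\Delta_-\,a\,db\big)\,.
\end{equation}
In de Sitter spacetime $\hat Q[X,\cone]=-\int_Bt(Y)\,d^ny$.
\item[(b)] If $m^2$ is exceptional, no admissible current on de Sitter spacetime is finite.
\item[(c)] Let $m^2$ be non-exceptional and $\nu\ne0$. Every finite admissible current on de Sitter spacetime has the charges
\begin{equation}\label{family}
Q_c[X,\cone]=\hat Q[X,\cone]-c\int_B\dv(ab\,Y)\,d^ny
\end{equation}
for some constant $c$. If the current comes from a symmetric trace-free tensor, then $c=0$. If $m^2\ne0$, every value of $c$ occurs.
\end{enumerate}
\end{theorem}

In four-dimensional de Sitter spacetime the only exceptional value with $m^2\ge0$ is $m^2=5\Lambda/12$. For the massless field there, $\hat T=(1+L/2)T^\flat$.

The scalar field of~\cite{CS} has $n=3$ and $\Delta_-=1$. Section~\ref{sconf} compares the energies defined there with \eqref{family}. The energy $\tilde E$, obtained in~\cite{CS} from a coordinate-dependent Lagrangian, turns out to be covariant: it is the charge of $T+LT/8$ and has $c=1/3$. It is the only member of the family whose flux formula becomes sign-definite at $\Lambda=0$. The renormalised energy $\hat E_{\mathscr H}$ of~\cite{CS} does not come from any admissible current.

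\subsection{Maxwell and Yang--Mills fields}

For the Maxwell field we use the same definitions, with $\phi$ replaced by $F_{\mu\nu}$.

\begin{theorem}\label{TMax}
\begin{enumerate}
\item[(a)] Let $n$ be odd. Consider a Maxwell or Yang--Mills field on an Einstein background with smooth conformal completion, and suppose that the connection extends smoothly to $\scri$. Then all charges of
\begin{equation}\label{TYM}
\hat T=\prod_{s=4,6,\dots,n-1}\Big(1+\frac{L}{s(n-s)}\Big)T^\flat
\end{equation}
on hypersurfaces meeting $\scri$ transversally in a compact cut converge absolutely. For Maxwell fields on de Sitter spacetime the extension always exists.
\item[(b)] If $n$ is even, no admissible current for the Maxwell field on de Sitter spacetime is finite.
\end{enumerate}
\end{theorem}

For $n=3$ the charges in (a) are the canonical ones, which gives back the finiteness result of~\cite{CS}.

Three limitations should be noted. The improved tensors contain inverse powers of $\Lambda$ once units are restored. We make no claim about their positivity. Uniqueness and non-existence are proved only on de Sitter spacetime, where the data on $\scri$ are free.

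\section{Asymptotics of divergence-free tensors}
\label{sasy}

\subsection{Improvement terms}

The following identities are classical, and are checked in Appendix~\ref{app}. The superpotentials are of Abbott--Deser type~\cite{AD}.

\begin{lemma}\label{Lsuper}
Let $k$ be symmetric and divergence-free, and let $X$ be a Killing vector. Then $Lk$ and $Kf$ are divergence-free, and
\[
(Lk)_{\mu\rho}X^\rho=\nabla^\nu\Psi_{\nu\mu}\,,\qquad (Kf)_{\mu\rho}X^\rho=\nabla^\nu\Psi'_{\nu\mu}\,,
\]
with the antisymmetric tensors
\begin{align*}
\Psi_{\nu\mu}&=X^\rho(\nabla_\nu k_{\mu\rho}-\nabla_\mu k_{\nu\rho})+k_{\nu\rho}\nabla_\mu X^\rho-k_{\mu\rho}\nabla_\nu X^\rho\,,\\
\Psi'_{\nu\mu}&=X_\nu\nabla_\mu f-X_\mu\nabla_\nu f+f\nabla_\nu X_\mu\,.
\end{align*}
\end{lemma}

Taking traces in \eqref{LK} gives
\[
\tr Lk=(\Box-2n)\tr k\,,\qquad \tr Kf=-n(\Box-n-1)f\,.
\]
The bracket in \eqref{flat} therefore has trace $(1-n)\tr T$. So $T^\flat$ is trace-free and divergence-free, and $L$ preserves both properties.

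\subsection{Expansions near the conformal boundary}

Near $\scri=\{x=0\}$ we write
\[
G=x^{-2}(dx^2+h_x)\,,
\]
where the metrics $h_x$ on $\scri$ are assumed smooth up to $x=0$. They are negative definite for $\kappa=1$ and Lorentzian for $\kappa=-1$. By the Einstein equations the Taylor expansion of $h_x$ is even below order $n$~\cite{FG}. A symmetric tensor is decomposed as
\[
k=x^{-2}\big(U\,dx^2+2V_i\,dx\,dy^i+S_{ij}\,dy^idy^j\big)\,.
\]
Let $\tau$ and $S^\circ$ be the trace and the trace-free part of $S$. We call $U$ and $\tau$ the \emph{scalar} components. Set
\[
\theta=x\partial_x\,,\qquad q(s)=s(s-n)\,.
\]

In a Poincar\'e chart, with indices $i,j$ raised by $h$ and $\partial^2=\partial^i\partial_i$, the equation $\nabla^\mu k_{\mu\nu}=0$ reads
\begin{equation}\label{div}
(\theta-n)U+\tau+x\partial^iV_i=0\,,\qquad(\theta-n-1)V_i+x\partial^jS_{ij}=0\,.
\end{equation}
The components of $Lk$ are (see Appendix~\ref{app})
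\begin{equation}\label{Lcomp}
\begin{split}
U[Lk]&=\big(q(\theta)-2n+x^2\partial^2\big)U+4x\partial^iV_i\,,\\
V_i[Lk]&=\big(q(\theta)-n-1+x^2\partial^2\big)V_i+2x(\partial^jS_{ij}-\partial_iU)\,,\\
S_{ij}[Lk]&=\big(q(\theta)+x^2\partial^2\big)S_{ij}-2\tau h_{ij}-2x(\partial_iV_j+\partial_jV_i)\,,
\end{split}
\end{equation}
and those of $Kf$ are
\begin{equation}\label{Kcomp}
\begin{split}
U[Kf]&=n(\theta+1)f-x^2\partial^2f\,,\qquad V_i[Kf]=x\partial_i(\theta+1)f\,,\\
S_{ij}[Kf]&=-h_{ij}(\theta+1)(\theta-n)f+x^2(\partial_i\partial_j-h_{ij}\partial^2)f\,.
\end{split}
\end{equation}
On a general background these operators are polynomials in $\theta$ and $x\partial_i$, with coefficients that are smooth up to $x=0$ and take the above values there. Hence \eqref{div}--\eqref{Kcomp} still hold, with $h=h_0$, up to terms containing an additional factor $x$; compare~\cite{GL}.

All tensors below are assumed \emph{polyhomogeneous}. This means that $U,V,S$ have asymptotic expansions in terms $x^s\log^lx$, with smooth coefficients and $\re s\to\infty$, which may be differentiated termwise. We call $k$ \emph{fast} if all its exponents satisfy $\re s>n$.

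\begin{lemma}\label{Llead}
Let $k$ be trace-free and divergence-free. Let $s$ be an exponent of $k$ with least real part, and suppose $\re s\le n$. Then $s$ occurs only in $S^\circ$.
\end{lemma}

\begin{proof}
We have $\tau=-U$. By \eqref{div}, neither $(\theta-n-1)U$ nor $(\theta-n-1)V$ contains the exponent $s$. Since $s\ne n+1$, the operator $\theta-n-1$ is injective on $x^s\,\mathbb C[\log x]$.
\end{proof}

Let $E\subset\mathbb C$ be invariant under complex conjugation, with $E+2\subset E$, and with finitely many elements of real part at most $n$. We say that $k$ is \emph{of type $E$} if it is a sum of
\begin{enumerate}
\item[(i)] terms with exponents in $E$ for $U$ and $S$, and in $E+1$ for $V$;
\item[(ii)] scalar terms with exponent $n$;
\item[(iii)] a fast tensor.
\end{enumerate}
Whenever this notion is used we assume that $h_x$ is even in $x$, or else that all elements of $E$ have positive real part.

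\begin{lemma}\label{Ltype}
The operators $L$ and $K\circ\tr$ preserve the type, and do not raise the powers of $\log x$.
\end{lemma}

\begin{proof}
If $h_x$ is even, the operators commute with the isometry $x\mapsto-x$, which sends $(U,V,S)$ to $(U,-V,S)$. So they preserve (i). Otherwise the odd part of $h_x$ is $O(x^n)$, and it contributes fast terms when acting on exponents with $\re s>0$. By \eqref{Lcomp} and \eqref{Kcomp}, terms (ii) are mapped to terms (ii) and (iii). The remaining assertions are clear.
\end{proof}

\section{Noether charges on Einstein backgrounds}

Killing vectors are assumed to extend smoothly to $\scri$ and to be tangent to it, as they do in (A)dS. Let $\Sigma$ be a compact Lipschitz hypersurface in the completed spacetime, with $\partial\Sigma\subset\scri$, which is smooth near $\scri$ and transverse to it. Light cones in (A)dS are of this kind.

\begin{proposition}\label{Pfast}
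Let $k$ be fast and divergence-free.
\begin{enumerate}
\item[(a)] The charges of $k$ on $\Sigma$ converge absolutely.
\item[(b)] The one-form $t:=\lim_{x\to0}x^{-n-1}V$ exists. If $\Sigma_1$, a later hypersurface $\Sigma_2$ and a set $\mathscr U\subset\scri$ bound a compact region, then
\begin{equation}\label{flux}
Q[X,\Sigma_2]-Q[X,\Sigma_1]=\kappa\int_{\mathscr U}t(Y)\sqrt{|\det h_0|}\,d^ny\,.
\end{equation}
\item[(c)] All charges of $Lk$ and of $K(\tr k)$ on $\Sigma$ vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
For some $\delta\in(0,1)$ the components of $k$ and their derivatives along $\theta$ and $\partial_i$ are $O(x^{n+\delta})$. Write $w=\sqrt{|\det h_x|}$. The tangential part of $\nabla^\mu k_{\mu\nu}=0$ is
\[
\partial_x(x^{-n-1}wV_i)=-x^{-n-1}w\,D^jS_{ij}=O(x^{\delta-1})\,,
\]
where $D$ is the connection of $h_x$. So $t$ exists. Since $X^x=O(x)$,
\begin{align*}
\sqrt{|\det g|}\,J^x&=\kappa x^{-n-1}w\,(UX^x+V_iX^i)\ \longrightarrow\ \kappa\sqrt{|\det h_0|}\,t(Y)\,,\\
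\sqrt{|\det g|}\,J^i&=\kappa x^{-n-1}w\,(V^iX^x+S^i{}_jX^j)=O(x^{\delta-1})\,.
\end{align*}
This proves (a), and (b) follows from the divergence theorem.

For (c), the components of $X$ and $\nabla X$ in the frame $(x\partial_x,x\partial_i)$ are $O(x^{-1})$. Those of $\Psi$ and $\Psi'$ are therefore $O(x^{n-1+\delta})$. The charge on $\Sigma\cap\{x\ge\epsilon\}$ is an integral of the superpotential over the cut $x=\epsilon$, whose surface element is $O(\epsilon^{1-n})$. Hence it is $O(\epsilon^\delta)$.
\end{proof}

\begin{theorem}\label{Tgen}
Let $T$ be symmetric and divergence-free. Suppose that $T^\flat$ is of type $E$, as is the case if $T$ is, and that $0\notin E$ and $n\notin E$. Let $\ell$ exceed the powers of $\log x$ in all terms of $T^\flat$ with $\re s\le n$. Then
\begin{equation}\label{Tgeneral}
\hat T:=\prod_{s\in E,\ \re s\le n}\Big(1-\frac{L}{s(s-n)}\Big)^{\ell}\,T^\flat
\end{equation}
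is real, symmetric, trace-free, divergence-free and fast. Its currents differ from those of $T$ by divergences of superpotentials which are local in $T$ and $X$. Its charges converge absolutely, satisfy \eqref{flux}, and do not depend on the choice of $E$ and $\ell$. If $T$ is itself fast, they equal the charges of $T$.
\end{theorem}

\begin{proof}
The polynomial in \eqref{Tgeneral} is real and has constant term $1$. So the algebraic properties of $\hat T$ and the claim about superpotentials follow from Lemma~\ref{Lsuper}.

The factors commute, and we apply them in order of increasing $\re s$. By Lemma~\ref{Ltype}, each intermediate tensor is trace-free, divergence-free and of type $E$. Suppose it is not fast. By Lemma~\ref{Llead} its exponents of least real part occur only in $S^\circ$, so they belong to $E$.

On such terms $L$ acts as $q(\theta)$, up to terms whose exponent is larger by at least one. Now $(q(\theta)-q(s))^\ell$ annihilates $x^s\log^lx$ for $l<\ell$. So the factor labelled by $s$ removes the exponent $s$, and creates no new exponent of smaller or equal real part. By induction over the finitely many values of $\re s$, the tensor $\hat T$ is fast.

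Suppose that two polynomials $P_1,P_2$ with constant term $1$ both make $T^\flat$ fast. By Proposition~\ref{Pfast}(c), the tensor $P_1(L)P_2(L)T^\flat$ has the same charges as $P_1(L)T^\flat$, and also as $P_2(L)T^\flat$. The last assertion follows from Proposition~\ref{Pfast}(c) in the same way.
\end{proof}

No field equation has been used beyond $\nabla^\mu T_{\mu\nu}=0$.

\section{Noether charges for scalar fields}

In a Poincar\'e chart the field equation is
\begin{equation}\label{KG}
(\theta-\Delta_-)(\theta-\Delta_+)\phi=-x^2\partial^2\phi\,.
\end{equation}
For $\nu\notin\Z$ its formal solutions are the series \eqref{ab}, with $a_j$ and $b_j$ constant multiples of $(\partial^2)^ja$ and $(\partial^2)^jb$. For $\nu=0$ the expansion starts with $x^{n/2}(b+a\log x)$. For $\nu\in\{1,2,\dots\}$ the first logarithm appears at order $\Delta_+$, through
\begin{equation}\label{log}
x^{\Delta_+}(b+\tilde a\log x)\,,\qquad\tilde a=c_\nu(\partial^2)^\nu a\,,\quad c_\nu\ne0\,.
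\end{equation}

We use the following results of Vasy~\cite[Section~1]{Vasy}. On de Sitter spacetime, for any real $m^2$, every smooth solution has such an expansion at $\scri^+$. Conversely, any smooth data $a,b$ on $\scri^+$ are attained by a unique smooth solution. For imaginary $\nu$, real solutions have $b=\bar a$. Since all our expressions are quadratic, we may allow complex solutions and treat $a$ and $b$ as independent.

\subsection{Existence of finite charges}
\label{sexist}

We prove Theorem~\ref{Tscalar}(a). The canonical tensor has the components
\begin{equation}\label{Tcomp}
\begin{split}
U&=\tfrac12\big((\theta\phi)^2-x^2\partial^i\phi\,\partial_i\phi+\Delta_+\Delta_-\phi^2\big)\,,\qquad V_i=x\,(\theta\phi)\,\partial_i\phi\,,\\
S_{ij}&=x^2\partial_i\phi\,\partial_j\phi-\tfrac12h_{ij}\big((\theta\phi)^2+x^2\partial^l\phi\,\partial_l\phi-\Delta_+\Delta_-\phi^2\big)\,.
\end{split}
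\end{equation}
Let
\[
E=(2\Delta_-+2+2\N_0)\cup(2\Delta_++2+2\N_0)\,.
\]
The conditions $0\notin E$ and $n\notin E$ say exactly that $m^2$ is non-exceptional.

By \eqref{Tcomp}, $T$ is of type $E$ apart from scalar terms with exponents $2\Delta_\pm$ and terms in $V$ with exponents $2\Delta_\pm+1$. By \eqref{Lcomp} and \eqref{Kcomp} the same is true of $T^\flat$. Lemma~\ref{Llead}, applied first to the scalar terms and then to those in $V$, shows that in $T^\flat$ these extra terms vanish unless they are fast. So $T^\flat$ is of type $E$.

The elements of $E$ with real part at most $n$ are $s=2\Delta_-+2j$ with $1\le j<\re\nu$. For them
\[
q(s)=-4(\nu-j)(\Delta_-+j)\,.
\]
Logarithms occur only for $\nu=0$, when the product is empty. Thus \eqref{That} is the tensor of Theorem~\ref{Tgen}.

It remains to compute $t$ for $\nu\ne0$. In the parts of $\hat T$ quadratic in $a$, or in $b$, the exponents of $V$ lie in $n+1\mp2\nu+2\N_0$. They differ from $n+1$, so only the part bilinear in $a$ and $b$ contributes. For the canonical tensor this part has
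\[
U=x^nU_0+O(x^{n+2})\,,\qquad V=x^{n+1}V_1+O(x^{n+3})\,,\qquad S=O(x^{n+2})\,,
\]
with
\begin{equation}\label{U0}
U_0=2\Delta_+\Delta_-\,ab\,,\qquad V_1=\Delta_+\,b\,da+\Delta_-\,a\,db\,.
\end{equation}
By \eqref{Lcomp} and \eqref{Kcomp}, tensors of this form are preserved by $L$ and $K\circ\tr$, which act on $(U_0,V_1)$ as
\begin{equation}\label{act}
\begin{split}
L&:\ (U_0,V_1)\mapsto(-2nU_0,\,-2\,dU_0)\,,\\
K\circ\tr&:\ (U_0,V_1)\mapsto\big(n(n+1)U_0,\,(n+1)\,dU_0\big)\,.
\end{split}
\end{equation}
Both annihilate $W:=V_1-dU_0/n$. So $\hat T$ has the same $W$ as $T$. It has $U_0=0$ because it is trace-free. Hence $t=W$, and \eqref{U0} with $n-2\Delta_\mp=\pm2\nu$ gives \eqref{t}. The formula for $\hat Q[X,\cone]$ is \eqref{flux} with $\Sigma_2$ empty. \qed

\subsection{Uniqueness}
\label{suniq}

For the rest of this section the background is de Sitter spacetime, so that $h_{ij}=-\delta_{ij}$, and we assume $\nu\ne0$. The Killing vectors are
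\[
X=\big(Y^i-\tfrac12x^2\partial^i\sigma\big)\partial_i+\sigma x\partial_x\,,\qquad\sigma=\tfrac1n\dv Y\,,
\]
where $Y$ is a conformal Killing vector of $h$. Write a covariant current as $J=J^0x\partial_x+J^ix\partial_i$, and define its \emph{flux density} as
\[
\rho:=x^{-n}J^0\,.
\]

Covariant differentiation acts on frame components through $\theta$, $x\partial_i$ and constant matrices. So, logarithms aside, each term in the expansion of $J^0$ or $J^i$ has the form
\begin{equation}\label{terms}
x^{N-1+\Delta+\Delta'}\times\big(\text{a contraction of $Y$ and two factors $a$ or $b$, with $N$ derivatives}\big)\,.
\end{equation}
Here $\Delta$ and $\Delta'$ equal $\Delta_-$ for a factor $a$ and $\Delta_+$ for a factor $b$. Indices are contracted in pairs, so $N$ is odd in $J^0$ and even in $J^i$.

\begin{lemma}\label{Lrho}
A divergence-free covariant current is finite if and only if, in every Poincar\'e chart and for all solutions and Killing vectors, $\rho$ has a locally uniform limit $\rho_0$ as $x\to0$. The charge on a cone is then $-\int_B\rho_0\,d^ny$.
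\end{lemma}

\begin{proof}
The cone with tip $(x_0,y_0)$ is $|y-y_0|=x_0-x$. On it $r=|y-y_0|/x$ is the affine parameter normalised by the unit vector $-x\partial_x$, and every unit future-directed vector arises in this way from some chart. The truncation $r\le R$ is $x\ge\epsilon:=x_0/(1+R)$. By the divergence theorem the truncated charge equals
\begin{equation}\label{trunc}
-\int_{|y-y_0|\le x_0-\epsilon}\rho(\epsilon,y)\,d^ny\,.
\end{equation}
This proves sufficiency and the formula for the charge.

Conversely, suppose that the expansion of $\rho$ contains non-zero terms $x^s\log^lx\,\rho_{s,l}(y)$ with $\re s\le0$ and $(s,l)\ne(0,0)$. Among them consider those with least $\re s$, and then with largest $l$. They contribute $-\log^l\epsilon\,\sum_s\epsilon^s\int_B\rho_{s,l}\,d^ny$ to \eqref{trunc}, and all other non-convergent contributions are of lower order. The functions $\epsilon^{i\operatorname{Im}s}$ are linearly independent and almost periodic in $\log\epsilon$. So convergence forces $\int_B\rho_{s,l}\,d^ny=0$ for every ball $B$. Hence $\rho_{s,l}=0$, a contradiction.
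\end{proof}

\begin{lemma}\label{Lbeta}
For an admissible current, finite or not, the part of the coefficient of $x^0$ in $\rho$ that is bilinear in $a$ and $b$ equals
\begin{equation}\label{beta}
\beta(a,b)=\frac{2\nu}n\big(\Delta_+\,b\,Y(a)-\Delta_-\,a\,Y(b)\big)+c\dv(ab\,Y)
\end{equation}
for some constant $c$.
\end{lemma}

\begin{proof}
By \eqref{terms} the relevant terms have $N=1$. So $\beta$ is a linear combination of $b\,Y(a)$, $a\,Y(b)$ and $ab\dv Y$. For the canonical current it equals
\begin{equation}\label{betacan}
V_1(Y)+\sigma U_0=W(Y)+\tfrac1n\dv(U_0Y)\,,
\end{equation}
which is of the form \eqref{beta} by \eqref{U0}.

Take $a$ and $b$ compactly supported in the chart. The solution then vanishes to infinite order at all other points of $\scri^+$. Use Cauchy surfaces which approach $\scri^+$ and coincide with $\{x=\epsilon\}$ over a large ball. This shows that the total charge is minus the coefficient of $x^0$ in the integral of $\rho$ over that ball.

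By admissibility, the difference between $\beta$ and \eqref{betacan} therefore integrates to zero. Write it as $c_1b\,Y(a)+c_2a\,Y(b)+c_3ab\dv Y$. Taking $Y$ to be a translation gives $c_1=c_2$, and taking it to be the dilation then gives $c_3=c_2$. So the difference is a multiple of $\dv(abY)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tscalar}(c)]
The terms of $\rho$ quadratic in $a$, or in $b$, have exponents $N-1\mp2\nu$ with $N$ odd. These are non-zero because $\nu\notin\Z$. For a finite current the two lemmas give $\rho_0=\beta(a,b)$, which is \eqref{family}.

Suppose that the current comes from a symmetric trace-free tensor. This tensor is divergence-free, and $\rho=x^{-n-1}(UX^x+V_iX^i)$. Translations give $V=O(x^{n+1})$. The dilation then gives $U=nc\,ab\,x^n+o(x^n)$. By \eqref{div} and $\tau=-U$ we have $(\theta-n-1)U=O(x^{n+2})$, so $c=0$.

Finally let $m^2\ne0$. Then $q(s)\ne0$ for all $s\in2\Delta_\pm+2\N_0$. On functions $\Box=q(\theta)+x^2\partial^2$, and $q(n)=0$. Apply to $\phi^2$ the product of the factors $1-\Box/q(s)$, over those $s$ with $\re s\le n$. As in the proof of Theorem~\ref{Tgen}, the result is a local function $f=2ab\,x^n+o(x^n)$. By \eqref{Kcomp} and \eqref{betacan}, the tensor $\hat T+\gamma Kf$ gives a finite admissible current with $c=2(n+1)\gamma$.
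\end{proof}

\subsection{The exceptional masses}

We prove Theorem~\ref{Tscalar}(b). Suppose that $J$ is a finite admissible current.

\subsubsection{Positive integer $\nu$}

The coefficient of $x^0\log x$ in $\rho$ can only come from the product of $x^{\Delta_-}a$ with the logarithmic term in \eqref{log}, with $N=1$. Since
\[
\theta^j(x^{\Delta_+}\log x)=\Delta_+^j\,x^{\Delta_+}\log x+\text{const}\cdot x^{\Delta_+}\,,
\]
this coefficient equals $\beta(a,\tilde a)$. For a translation $Y$ it is
\[
\Big(c+\frac{2\nu\Delta_+}n\Big)\tilde a\,Y(a)+\Big(c-\frac{2\nu\Delta_-}n\Big)a\,Y(\tilde a)\,.
\]
The two constants differ by $2\nu$, so they do not both vanish. Because $\nu\ge1$, the first jets of $a$ and of $\tilde a=c_\nu(\partial^2)^\nu a$ at a point can be chosen independently. So the coefficient is non-zero for some solution, contradicting Lemma~\ref{Lrho}.

\subsubsection{Negative integer $\Delta_-$}

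Let $\Delta_-=-p$ with $p\ge1$. If $n$ is even then $\nu$ is a positive integer, so we assume that $n$ is odd. There are then no logarithms, and the obstruction has a different origin. It comes from the polynomial solutions which generate the shift symmetries of~\cite{BHJR}.

Call a solution \emph{even} if $b=0$ and \emph{odd} if $a=0$. This is the parity of the Taylor series of $x^p\phi$ in $x$. It does not depend on the Poincar\'e chart, since changes of chart commute with $x\mapsto-x$.

View de Sitter spacetime as a hyperboloid in Minkowski spacetime. Let $\mathcal P$ be the span of the powers $f^p$, where $f$ is the restriction of a null linear function. These functions satisfy $\nabla\nabla f=fG$ and $G(df,df)=f^2$, and $xf$ is a polynomial in $x^2$ and $y$. So $\mathcal P$ consists of even solutions. It contains $x^{-p}(|y|^2-x^2)^p$, for which $a=|y|^{2p}$ is not constant.

Let $\mathcal J$ be the complex vector space of divergence-free currents $I(X,\chi,\psi)$, where $\chi\in\mathcal P$ and $\psi$ is any solution, which are given by contractions of $X$ or $\nabla X$ with $\nabla^j\chi$ and $\nabla^l\psi$. Two expressions are identified if they agree on all such arguments. Let $\mathcal J_0\subset\mathcal J$ be the subspace on which
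\begin{equation}\label{J0}
I^0=O(x^{n+1})\,,\qquad I^i=O(x^n)\qquad\text{for all even }\psi\,.
\end{equation}
We show that $\mathcal J_0=\{0\}$, and that the polarisation of $J$ is a non-zero element of $\mathcal J_0$.

\medskip\noindent\emph{Step 1: $\mathcal J$ is finite-dimensional.}
Commuting derivatives and using the field equation, we can express all derivatives of a solution through the metric and the symmetric trace-free parts of those derivatives. For $\chi\in\mathcal P$ these parts vanish beyond order $p$, because $\nabla\nabla f=fG$. Each index of a symmetric trace-free derivative of $\psi$ must be free or contracted with another factor. So its order is at most $p+3$, and only finitely many contractions remain.

\medskip\noindent\emph{Step 2: a non-zero $I\in\mathcal J$ has a non-zero expansion for some even $\psi$, and also for some odd $\psi$.}
By homogeneity and \eqref{KG}, at some point $(x_0,y_0)$ and for some $X$ and $\chi$, a component of $I$ equals $P_1(\partial_y)\psi+P_2(\partial_y)\partial_x\psi$, with polynomials $P_1,P_2$ not both zero. Consider the solutions in the chart
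\[
\psi=x^{n/2}\mathsf J_{\mp\nu}(|\xi|x)\,e^{i\xi\cdot y}\,,
\]
where $\mathsf J$ is the Bessel function. They are even for the upper sign and odd for the lower sign, and their expansions converge for all $x>0$.

Suppose that, for one choice of sign, the expansion of $I$ vanishes for all $\xi\ne0$. Then $I$ vanishes at $(x_0,y_0)$ on all these solutions. The Bessel function has infinitely many simple positive zeros, so $P_2(i\xi)$ vanishes on infinitely many concentric spheres. Hence $P_2=0$, and then $P_1=0$, a contradiction. The expansion of $I$ is local in the data of $\psi$, so these data may be cut off to obtain global solutions.

\medskip\noindent\emph{Step 3: $\mathcal J_0=\{0\}$.}
The operator $(\mathcal DI)_\mu=\nabla^\nu(\nabla_\nu I_\mu-\nabla_\mu I_\nu)$ maps $\mathcal J$ to itself. In frame components the divergence condition is
\begin{equation}\label{divI}
(\theta-n)I^0+x\partial_iI^i=0\,.
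\end{equation}
With $\lambda(s):=(s-1)(s-n+1)$ we have
\begin{align*}
(\mathcal DI)^i&=\lambda(\theta)I^i-(\theta-n+1)(x\partial^iI^0)+x^2\partial_j(\partial^jI^i-\partial^iI^j)\,,\\
(\mathcal DI)^0&=-x\partial_i\big((\theta-1)I^i-x\partial^iI^0\big)\,.
\end{align*}
So $\mathcal D$ preserves $\mathcal J_0$. If $\mathcal J_0\ne\{0\}$, then by Step~1 it contains an eigenvector $I$, with eigenvalue $\mu$ say.

Evaluate $I$ on arguments for which its expansion is non-zero, and let $s$ be the least exponent. If $s$ occurs in $I^i$, then $\mu=\lambda(s)$. If it occurs only in $I^0$, then $s=n$ by \eqref{divI}, and $\mu=0=\lambda(n-1)$.

For even $\psi$, the exponents of $I^i$ are odd by \eqref{terms}, and \eqref{J0} excludes the second alternative. So $\mu=\lambda(s)$ with $s\ge n$ odd. For odd $\psi$, the exponents of $I^i$ are even and at least $n-1$. So in either alternative $\mu=\lambda(s')$ with $s'\ge n-1$ even. By Step~2 both conclusions hold. This is impossible, because $\lambda$ is strictly increasing on $[n-1,\infty)$.

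\medskip\noindent\emph{Step 4: the contradiction.}
Let $I(X,\chi,\psi)$ be the cross term in $J[X,\chi+\psi]$. Since $\nu\notin\Z$, the flux density of $J$ tends to $\beta(a,b)$, which is zero for even solutions. So $I^0=o(x^n)$ for even $\psi$, in every Poincar\'e chart.

Apply this in the chart obtained by a special conformal transformation with parameter $v$, where
\[
x'=\frac{x}{1+2v\cdot y+|v|^2(|y|^2-x^2)}\,.
\]
Along $y=0$ the component $I(dx'/x')$ equals
\[
\big(1+O(x^2)\big)I^0-2x\big(1+O(x^2)\big)v_iI^i\,.
\]
Hence $I^i=o(x^{n-1})$ along $y=0$, and everywhere by translation. The exponents are integers, so $I\in\mathcal J_0$ and therefore $I=0$.

On the other hand, let $\psi$ be odd with compactly supported $b$, and let $Y$ be a translation. The flux density of $I$ tends to $\beta(a_\chi,b)$, whose integral is $2\nu\int b\,Y(a_\chi)\,d^ny$. This is non-zero for suitable $b$ and $Y$ when $a_\chi$ is not constant. The contradiction completes the proof of Theorem~\ref{Tscalar}. \qed

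\subsection{The conformally coupled field in four dimensions}
\label{sconf}

Let $n=3$, $\Delta_-=1$ and $\Delta_+=2$. The Bondi coordinates of~\cite{CS} are given by
\[
x=\frac{e^{-u}}{1+r}\,,\qquad|y|=\frac{re^{-u}}{1+r}\,,
\]
and $X=\partial_u$ has $Y=-y^i\partial_i$. Write $\phi=\phi_1/r+\phi_2/r^2+\dots$. Expanding $r\phi=|y|(a+xb+\dots)$ we find, on the sphere $|y|=e^{-u}$,
\[
\phi_1=e^{-u}a\,,\qquad\phi_2-\partial_u\phi_1=e^{-2u}b\,.
\]
Let $E_c(u)$ be the charge \eqref{family} of $\partial_u$ on the cone of constant $u$. We have
\[
t(Y)+\tfrac13\dv(abY)=b\,\big(Y(a)+\tfrac13a\dv Y\big)\,.
\]
Differentiating the integral over $|y|\le e^{-u}$, and restoring $\alpha^2=\Lambda/3$, we obtain
\begin{equation}\label{Ec}
\frac{dE_c}{du}=\int_{S^2}(\alpha^2\phi_2-\partial_u\phi_1)\,\partial_u\phi_1+\Big(c-\frac13\Big)\frac d{du}\int_{S^2}\phi_1(\alpha^2\phi_2-\partial_u\phi_1)\,.
\end{equation}
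This can be compared with the flux formulae in~\cite[Section~1.1]{CS}.

\begin{enumerate}
\item The value $c=1/3$ gives the flux of
\[
\tilde E=\frac12\int\Big(r^{-2}|D(r\phi)|^2+(1-\alpha^2r^2)\big(\partial_r(r\phi)\big)^2\Big)\,dr\,d\mu_{S^2}\,,
\]
where $D$ is the derivative on the unit sphere. Since $r\phi=|y|\,\phi/x$ and $\phi/x$ is smooth up to $\scri^+$, both $\tilde E$ and $E_{1/3}$ tend to zero as $u\to\infty$. Hence $\tilde E=E_{1/3}$.

\item The value $c=1/3$ is realised by
\[
T+\tfrac18LT\,.
\]
Indeed, the terms of $T$ with exponent $2$ are scalar, and $L$ multiplies them by $q(2)-6=-8$. So they cancel, and by \eqref{div} so does the term $x^3$ in $V$. By \eqref{act}, $U_0=4ab$ is replaced by $ab$ while $W$ is unchanged. Now use \eqref{betacan}.

\item At $\alpha=0$ the right-hand side of \eqref{Ec} contains $-(c-\frac13)\int\phi_1\partial_u^2\phi_1$. So it is non-positive for all $\phi_1$ if and only if $c=1/3$.

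\item The value $c=-1/6$ gives the flux of the symplectic energy $E_\omega$ of~\cite{CS}. The value $c=0$ gives the charges of the tensor of~\cite{CCJ}, which is trace-free, and is fast by conformal covariance.

\item The flux of $\hat E_{\mathscr H}$ exceeds that of $\tilde E$ by $\alpha^2\frac d{du}\int\phi_1\phi_2$. As $\phi_1$ and $\phi_2$ are independent, this is not of the form \eqref{Ec} for any $c$. By Theorem~\ref{Tscalar}(c), $\hat E_{\mathscr H}$ is not the charge of any finite admissible current.
\end{enumerate}

\section{Noether charges for Maxwell and Yang--Mills fields}

Here
\[
T_{\mu\nu}=\frac1{4\pi}\Big(g^{\rho\sigma}\langle F_{\mu\rho},F_{\nu\sigma}\rangle-\frac14g_{\mu\nu}\,g^{\rho\sigma}g^{\gamma\delta}\langle F_{\rho\gamma},F_{\sigma\delta}\rangle\Big)\,,
\]
where $\langle\cdot,\cdot\rangle$ is an invariant scalar product on the Lie algebra. In the gauge $A_x=0$, and with $w=\sqrt{|\det h_x|}$, the tangential field equations are
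\begin{equation}\label{YM}
\partial_x\big(x^{3-n}w\,h_x^{jl}\,\partial_xA_l\big)+x^{3-n}\mathsf D_i\big(wF^{ij}\big)=0\,.
\end{equation}
Indices are raised with $h_x$, and $\mathsf D_i=\partial_i+[A_i,\,\cdot\,]$.

\subsection{Even spacetime dimensions}

Let $n$ be odd, and let $A$ be smooth up to $x=0$. In \eqref{YM} the Taylor coefficient of order $l$ of $A$ first appears multiplied by $l(l-n+2)$. Since $h_x$ is even below order $n$, induction shows that the coefficients of odd order $l<n-2$ vanish. Thus
\[
A=(\text{even in }x)+x^{n-2}b+O(x^n)\,.
\]
The frame components of $F$ are $x^2F_{ij}$ and $x^2\partial_xA_i$. So $T=O(x^4)$, the odd parts of $U$ and $S$ are $O(x^{n+2})$, and the even part of $V$ is $O(x^{n+1})$. Hence $T$ is of type $E=\{4,6,8,\dots\}$, and Theorem~\ref{Tgen} applies and gives \eqref{TYM}. For $n=3$ the tensor $T$ is already fast.

By \eqref{Lcomp} and \eqref{Kcomp}, the improvement does not change the coefficient of $x^{n+1}$ in $V$. The flux \eqref{flux} is therefore given by
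\[
t_i=-\kappa\,\frac{n-2}{4\pi}\,h_0^{jl}\,\langle b_j,F_{il}|_{x=0}\rangle\,.
\]

Now consider any smooth Maxwell field on de Sitter spacetime. In a Poincar\'e chart,
\begin{equation}\label{MaxP}
\partial_xF_{ij}=\partial_iF_{xj}-\partial_jF_{xi}\,,\qquad\partial_x(x^{3-n}F_{xi})=-x^{3-n}\partial^jF_{ji}\,.
\end{equation}
It follows that each $xF_{ij}$ solves \eqref{KG} with $\Delta_-=1$ and $\Delta_+=n-1$. By finite speed of propagation, near any point of $\scri^+$ it agrees with a global solution, so it has the expansion \eqref{ab}. Thus $F_{ij}$ is smooth up to $x=0$, and its odd part is $O(x^{n-2})$.

The right-hand side of the second equation in \eqref{MaxP} therefore has no term $x^{-1}$, and $F_{xi}$ is smooth as well. So $F$ has smooth local potentials up to $\scri^+$. This proves Theorem~\ref{TMax}(a). \qed

\subsection{Odd spacetime dimensions}

Let $n\ge4$ be even, and let $a,b$ be compactly supported divergence-free one-forms on $\mathbb R^n$. If $A_x=0$ and $\partial^iA_i=0$, the Maxwell equations say that each $xA_i$ solves \eqref{KG} with $\Delta_-=1$ and $\nu=(n-2)/2$. Fourier transformation in $y$ gives a solution with
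\[
A=a+\dots+x^{n-2}(b+\tilde a\log x)+\dots\,,\qquad\tilde a=c_\nu(\partial^2)^\nu a\,.
\]
It has spatially compact support, so it extends to a Maxwell field on all of de Sitter spacetime.

Set $f=da$. Among the frame components of $F$, the leading term is $x^2f_{ij}$. The leading term containing $b$ or a logarithm is $(n-2)x^{n-1}(b_i+\tilde a_i\log x)$. Count powers as in \eqref{terms}. The only terms of order $x^0$ in the flux density of a covariant current that contain $b$ or a logarithm are then
\[
C\,f_{ij}Y^i\,(b^j+\tilde a^j\log x)\,,
\]
where $C$ is a constant, which is non-zero for the canonical current.

For a translation $Y$ and $b=Y^i\partial_ia$ we have $\int f_{ij}Y^ib^j\,d^ny=\int b_jb^j\,d^ny\ne0$. As in Lemma~\ref{Lbeta}, admissibility therefore forces $C\ne0$.

The proof of Lemma~\ref{Lrho} applies unchanged, so finiteness would require $f_{ij}Y^i\tilde a^j=0$. This fails at the origin for $Y=\partial_1$ and
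\[
a=\big(y^1+(y^1)^{n-2}\big)\,dy^2\quad\text{near }y=0\,.
\]
Such an $a$ has a compactly supported divergence-free extension: write $a_j=\partial^i\Phi_{ij}$ with $\Phi$ antisymmetric, and cut off $\Phi$. This proves Theorem~\ref{TMax}(b). \qed

\appendix
\section{Identities for the operators $L$ and $K$}
\label{app}

\begin{proof}[Proof of Lemma~\ref{Lsuper}]
The Lichnerowicz Laplacian of $G$ is $-L-2n$. On an Einstein manifold the divergence intertwines it with the Hodge Laplacian on one-forms~\cite{Lich}. So $Lk$ is divergence-free. Next, $\nabla^\mu(Kf)_{\mu\nu}=(R_\nu{}^\mu+n\delta^\mu_\nu)\nabla_\mu f=0$.

Write $(\mathring Rk)_{\mu\nu}=R_{\mu\rho\nu\sigma}k^{\rho\sigma}$. For a Killing vector $X$ and a divergence-free $k$,
\[
\nabla_\nu\nabla_\mu X_\rho=R_{\rho\mu\nu\sigma}X^\sigma\,,\qquad\Box X=nX\,,\qquad\nabla^\nu\nabla_\mu k_{\nu\rho}=-nk_{\mu\rho}-(\mathring Rk)_{\mu\rho}\,.
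\]
In $\nabla^\nu\Psi_{\nu\mu}$ the terms containing both $\nabla X$ and $\nabla k$ cancel or vanish by symmetry. What remains is
\[
X^\rho\big(\Box k+nk+\mathring Rk\big)_{\mu\rho}+(\mathring Rk)_{\mu\rho}X^\rho-nk_{\mu\rho}X^\rho=(Lk)_{\mu\rho}X^\rho\,.
\]
Similarly, $\nabla^\nu\Psi'_{\nu\mu}=X^\nu\nabla_\nu\nabla_\mu f-X_\mu\Box f+nfX_\mu$.
\end{proof}

In a Poincar\'e chart the frame $e_0=x\partial_x$, $e_i=x\partial_i$ is parallel along $e_0$, and
\[
\nabla_{e_i}e_0=-e_i\,,\qquad\nabla_{e_i}e_j=h_{ij}e_0\,.
\]
This gives \eqref{Kcomp} directly. On the components of a symmetric tensor, $\nabla_{e_0}=\theta$ and $\nabla_{e_l}=x\partial_l+M_l$, where
\[
M_l(U,\,V_i,\,S_{ij})=\big(2V_l,\ S_{il}-h_{il}U,\ -h_{il}V_j-h_{jl}V_i\big)\,.
\]
Contraction gives \eqref{div}. Finally,
\[
\Box=q(\theta)+x^2\partial^2+2x\partial^lM_l+M^lM_l\,,
\]
with
\[
M^lM_l(U,V,S)=\big(2\tau-2nU,\ -(n+3)V,\ 2Uh-2S\big)\,.
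\]
Adding $2\mathring Rk=2k-2(U+\tau)G$ gives \eqref{Lcomp}.

\begin{thebibliography}{99}

\bibitem{AD} L.F.~Abbott and S.~Deser, \emph{Stability of gravity with a cosmological constant}, Nucl.\ Phys.\ B \textbf{195} (1982), 76--96.

\bibitem{Slow} \emph{Applying Noether's theorem to the free scalar field in global AdS$_{d+1}$ spacetime with slow-falloff asymptotic boundary conditions for Killing symmetries}, arXiv:2612.17975.

\bibitem{ABK} A.~Ashtekar, B.~Bonga and A.~Kesavan, \emph{Asymptotics with a positive cosmological constant: II. Linear fields on de Sitter space-time}, arXiv:1506.06152.

\bibitem{BEPS} X.~Bekaert, J.~Erdmenger, D.~Ponomarev and C.~Sleight, \emph{Towards holographic higher-spin interactions: four-point functions and higher-spin exchange}, arXiv:1412.0016.

\bibitem{BHJR} J.~Bonifacio, K.~Hinterbichler, A.~Joyce and R.A.~Rosen, \emph{Shift symmetries in (anti) de Sitter space}, JHEP \textbf{02} (2019), 178, arXiv:1812.08167.

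\bibitem{BF} P.~Breitenlohner and D.Z.~Freedman, \emph{Stability in gauged extended supergravity}, Ann.\ Phys.\ \textbf{144} (1982), 249--281.

\bibitem{CCJ} C.G.~Callan, S.~Coleman and R.~Jackiw, \emph{A new improved energy-momentum tensor}, Ann.\ Phys.\ \textbf{59} (1970), 42--73.

\bibitem{CDFH} A.~Campoleoni, A.~Delfante, D.~Francia and C.~Heissenberg, \emph{Renormalization of spin-one asymptotic charges in AdS$_D$}, arXiv:2308.00476.

\bibitem{CKLTY} J.S.~Case, A.~Khaitan, Y.-J.~Lin, A.J.~Tyrrell and W.~Yuan, \emph{Computing renormalized curvature integrals on Poincar\'e--Einstein manifolds}, arXiv:2404.11319.

\bibitem{CHMS} P.T.~Chru\'sciel, Sk~J.~Hoque, M.~Maliborski and T.~Smo\l ka, \emph{On the canonical energy of weak gravitational fields with a cosmological constant $\Lambda\in\mathbb R$}, Eur.\ Phys.\ J.\ C \textbf{81} (2021), 696, arXiv:2103.05982.

\bibitem{CS} P.T.~Chru\'sciel and T.~Smo\l ka, \emph{Hamiltonian charges on light cones for linear field theories on (A)dS backgrounds}, arXiv:2305.12980.

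\bibitem{dHSS} S.~de Haro, K.~Skenderis and S.N.~Solodukhin, \emph{Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence}, Commun.\ Math.\ Phys.\ \textbf{217} (2001), 595--622.

\bibitem{FG} C.~Fefferman and C.R.~Graham, \emph{The ambient metric}, Annals of Mathematics Studies 178, Princeton University Press, 2012.

\bibitem{FKM} S.~Fischetti, W.~Kelly and D.~Marolf, \emph{Conserved charges in asymptotically (locally) AdS spacetimes}, arXiv:1211.6347.

\bibitem{FHR} L.~Freidel, F.~Hopfm\"uller and A.~Riello, \emph{Asymptotic renormalization in flat space: symplectic potential and charges of electromagnetism}, arXiv:1904.04384.

\bibitem{GL} C.R.~Graham and J.M.~Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv.\ Math.\ \textbf{87} (1991), 186--225.

\bibitem{HSY} K.~Hinterbichler, S.~Saha and T.~Yan, \emph{Conformal Killing tensors, Noether currents and higher-spin shift symmetries in (A)dS space}, arXiv:2602.10188.

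\bibitem{KL} M.~Kolanowski and J.~Lewandowski, \emph{Hamiltonian charges in the asymptotically de Sitter spacetimes}, arXiv:2103.14674.

\bibitem{Lich} A.~Lichnerowicz, \emph{Propagateurs et commutateurs en relativit\'e g\'en\'erale}, Publ.\ Math.\ IH\'ES \textbf{10} (1961), 5--56.

\bibitem{MT} L.~Mezincescu and P.K.~Townsend, \emph{Stability at a local maximum in higher dimensional anti-de Sitter space and applications to supergravity}, Ann.\ Phys.\ \textbf{160} (1985), 406--419.

\bibitem{PST} A.~Poole, K.~Skenderis and M.~Taylor, \emph{Charges, conserved quantities, and fluxes in de Sitter spacetime}, Phys.\ Rev.\ D \textbf{106} (2022), L061901, arXiv:2112.14210.

\bibitem{ST} E.D.~Skvortsov and M.~Taronna, \emph{On locality, holography and unfolding}, arXiv:1508.04764.

\bibitem{Vasy} A.~Vasy, \emph{The wave equation on asymptotically de Sitter-like spaces}, Adv.\ Math.\ \textbf{223} (2010), 49--97, arXiv:0706.3669.

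\end{thebibliography}
\end{document}
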